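# One weighted inequality for the K-theory of groupoid $L^p$-operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austad, Ortega and Palmstrøm proved that, for an étale groupoid with properties $RD_p$ and $RD_q$, the rapidly decreasing functions form a spectrally invariant subalgebra of the reduced $L^p$- and $L^q$-operator algebras. They deduced that polynomial growth makes the K-theory independent of $p$. We derive both theorems from one inequality, proved by conjugating a matrix with a diagonal matrix. The same inequality shows that $RD_q$ is superfluous in the first theorem and that subexponential growth suffices in the second.

## 1. Introduction

### Notation

Let $G$ be a locally compact Hausdorff étale groupoid, with fibres $G_u=s^{-1}(u)$ and $G^u=r^{-1}(u)$. Let $l\colon G\to[0,\infty)$ be a locally bounded length function: $l$ vanishes on units, $l(x^{-1})=l(x)$, and $l(xy)\le l(x)+l(y)$. Put $w=1+l$. The letter $q$ always denotes the exponent conjugate to $p$.

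For $1\le p\le\infty$ and integers $k\ge0$, set
$$\|f\|_{I^p}=\sup_u\max\big(\|f\|_{\ell^p(G_u)},\|f\|_{\ell^p(G^u)}\big),\qquad \|f\|_{p,k}=\|w^kf\|_{I^p}.$$
For bounded, compactly supported $f$, the matrix $\lambda_u(f)=\big(f(xy^{-1})\big)_{x,y\in G_u}$ has finitely many nonzero entries in each row and column. Set
$$\|f\|_{F^p}=\sup_u\|\lambda_u(f)\|_{B(\ell^p(G_u))}.$$

The algebra $F^p=F^p_\lambda(G)$ is the completion of the convolution algebra $C_c(G)$ in this norm. The Fréchet space $S_p=S_p^l(G)$ is the completion of $C_c(G)$ in the norms $\|\cdot\|_{p,k}$. By Fatou's lemma, a Cauchy sequence converges in these norms to its uniform limit, so $S_p\subset C_0(G)$. The definition in [1] is worded differently; the appendix shows that ours loses nothing.

The groupoid has *property $RD_p$* if $\|f\|_{F^p}\le C\|f\|_{p,d}$ on $C_c(G)$ for some $C$ and $d$. Let
$$N(R)=\sup_u\#\{x\in G_u:l(x)\le R\}.$$
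The growth of $G$ is *polynomial* if $N$ is bounded by a polynomial, and *subexponential* if $\log N(R)=o(R)$.

Write $S^+$ for the unitization of an algebra $S$. A subalgebra $S\subset A$ is *spectrally invariant* if every element of $S^+$ that is invertible in $A^+$ has its inverse in $S^+$. As in [1], $K_0$ of a Fréchet algebra is defined by algebraic equivalence of idempotents, and $K_1$ by path components of invertible matrices.

For brevity, call a Fréchet completion $S$ of $C_c(G)$ **smooth in $F^p$** if:

- $S$ is a Fréchet algebra under convolution;
- the identity of $C_c(G)$ extends to a continuous embedding of $S$ as a dense, spectrally invariant subalgebra of $F^p$;
- this embedding induces isomorphisms on $K_0$ and $K_1$.

### The theorems

**Theorem A** ([1, Theorem 4.6]). *Let $1<p<\infty$. If $l$ is continuous and $G$ has $RD_p$ and $RD_q$, then $S_p$ is smooth in both $F^p$ and $F^q$. In particular,*
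$$K_*(F^p)\cong K_*(S_p)\cong K_*(F^q).$$

**Theorem B** ([1, Theorem 4.7], [2]). *If $G$ has polynomial growth, then $K_*(F^p)$ is independent of $p\in[1,\infty)$.*

In [1], Theorem B assumes that $p>1$ and that $l$ is continuous. These restrictions were removed in [2].

### Previous proofs

The proof of Theorem A in [1] follows Ji [13], Hou [12] (groupoids, $p=2$) and Liao–Yu [15] (groups). On each fibre it builds a Banach algebra from operators of finite propagation. It uses a strongly continuous automorphism group to show that the commutator with $l$ is a closed derivation. It then invokes Ji's theorem on the domains of the powers of a derivation, and obtains uniformity over the fibres by induction. Closed derivations are also the method of the recent work [9]. For groups and $p=2$, Lafforgue [14] gave another argument, using interpolation between Sobolev norms and a comparison of spectral radii.

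The simplest proof of Theorem B that I know is in [2]. It covers *strong* subexponential growth, meaning $N(R)\le Ce^{\alpha R^\beta}$ with $\beta<1$. It combines a special inequality for the weights $e^{\alpha l^\beta}$, Young's inequality, and two three-exponent Hölder estimates. This yields an interpolation inequality for $f*f$, which is then applied to powers of $f$. That proof needs a growth bound, so it does not give Theorem A, which for $p=2$ includes free groups.

### What is new

Sections 2–4 prove both theorems from Lemma 1. The proof uses no unbounded operators, auxiliary operator algebras, interpolation or spectral radii. It cites no spectral invariance theorem or density theorem, and it treats compact and noncompact unit spaces together.

Section 5, which is not needed for Theorems A and B, obtains two stronger statements from the same lemma. To my knowledge both are new.

**Theorem C.**

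1. *Theorem A holds assuming only $RD_p$.*
2. *Theorem B holds assuming only subexponential growth.*

The ideas have the following sources. Conjugating by a slowly varying weight is the method of Combes and Thomas [8]; see [4, §3.2] for a recent version with polynomial decay on $\mathbb Z^d$. Equivalent weights close to $1$ appear in work of Barnes [3] and Gröchenig–Leinert [10]. Estimates on long products were used for spectral invariance by Schweitzer [16]. The last three steps of Lemma 2 are the standard proof of the density theorem in K-theory (see [5]), included for completeness.

## 2. The inequality

Let $f^*(x)=\overline{f(x^{-1})}$. Directly from the definitions, $\lambda_u(f*g)=\lambda_u(f)\lambda_u(g)$, the matrix $\lambda_u(f^*)$ is the conjugate transpose of $\lambda_u(f)$, and $\lambda_u(f)\delta_u=f|_{G_u}$. Hence
$$\|f^*\|_{F^q}=\|f\|_{F^p},\qquad \|f\|_{\ell^p(G_u)}\le\|f\|_{F^p},\qquad \|f\|_{\ell^q(G^u)}\le\|f\|_{F^p}.\tag{1}$$
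Also, $\|f\|_{p,k}=\|f^*\|_{p,k}$, and this norm is nonincreasing in $p$.

A *weight* is a locally bounded function $v\colon G\to[1,\infty)$ that equals $1$ on units and satisfies $v(x^{-1})=v(x)$ and $v(xy)\le v(x)v(y)$.

**Lemma 1.** *Let $v$ be a weight, let $1\le p\le\infty$, and let $f=f_1*\dots*f_m$ with $f_j\in C_c(G)$. For every unit $u$,*
$$\max\big(\|vf\|_{\ell^p(G_u)},\ \|vf\|_{\ell^q(G^u)}\big)\ \le\ \prod_{j=1}^m\Big(\|f_j\|_{F^p}+\big\|(v-1)|f_j|\big\|_{F^p}\Big).$$

*Proof.* Regard $v$ as a diagonal matrix on $G_u$, and put $T_j=v\,\lambda_u(f_j)\,v^{-1}$. For $x,y\in G_u$, both $v(x)/v(y)$ and its reciprocal are at most $v(xy^{-1})$. Therefore
$$\left|\frac{v(x)}{v(y)}-1\right|\le v(xy^{-1})-1 .$$
So the entries of $T_j-\lambda_u(f_j)$ are dominated in absolute value by those of $\lambda_u\big((v-1)|f_j|\big)$. It follows that the norm of $T_j$ on $\ell^p(G_u)$ is at most the $j$-th factor above. Since $v(u)=1$,
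$$(vf)|_{G_u}=T_1\cdots T_m\,\delta_u ,$$
which gives the bound on $G_u$. The bound on $G^u$ is the same bound for $f^*=f_m^**\dots*f_1^*$ and the exponent $q$, by (1). ∎

## 3. From long products to K-theory

The point of condition (b) below is that $c$ does not depend on the number of factors.

**Lemma 2.** *Let $1\le p<\infty$ and $1\le t\le\infty$, and let $W$ be a weight. Let $S$ be the completion of $C_c(G)$ in the norms $\|f\|_k=\|W^kf\|_{I^t}$, and write $\|f\|=\|f\|_{F^p}$. Suppose that the following hold on $C_c(G)$.*

*(a) $\|f\|\le C\|f\|_d$ for some $C$ and $d$.*

*(b) For each $k$ there is $k'$ such that, for every $\varepsilon>0$, there is $c$ with*
$$\|f_1*\dots*f_m\|_k\le c\prod_{j=1}^m\big(\|f_j\|+\varepsilon\|f_j\|_{k'}\big)\quad\text{for all } m\ge1 \text{ and all } f_1,\dots,f_m.$$

*Then $S$ is smooth in $A=F^p$.*

*Proof.* **Embedding.** By (a), the identity of $C_c(G)$ extends to a continuous map $S\to A$ with dense range. This map is injective, because $S\subset C_0(G)$ and $\|\cdot\|$ dominates the supremum norm. By (a) and the case $m=2$ of (b), multiplication extends to a jointly continuous product on $S$. The product is still convolution, since Hölder's inequality and (1) give $\sum_y|f(xy^{-1})g(y)|\le\|f\|\,\|g\|$. By continuity, the embedding is multiplicative and (b) holds on $S$.

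**Power series.** Extend each norm to matrices by summing over the entries. Expanding a matrix product shows that (b) holds on $M_n(S)$. Let $h\in M_n(S)$ satisfy $\|h\|<1$. Given $k$, choose $\varepsilon$ so that $\theta=\|h\|+\varepsilon\|h\|_{k'}<1$. Then
$$\|h^m\|_k\le c\,\theta^m\qquad(m\ge1).$$
Thus the power series for $(1-h)^{-1}$ and $(1-h)^{-1/2}$ converge in $M_n(S^+)$.

Below, an *approximation* of an element of $M_n(A^+)$ means a sufficiently close element of $M_n(S^+)$ with the same scalar part.

**Inverses.** Let $a\in M_n(S^+)$ be invertible in $M_n(A^+)$, and let $b$ approximate $a^{-1}$. Then $h=1-ab\in M_n(S)$ has $\|h\|<1$, so $a^{-1}=b(1-h)^{-1}\in M_n(S^+)$. This proves spectral invariance, and more generally
$$GL_n(S^+)=GL_n(A^+)\cap M_n(S^+).$$

**The group $K_1$.** Since $GL_n(A^+)$ is open, $GL_n(S^+)$ meets each of its path components. A path in $GL_n(A^+)$ with endpoints in $M_n(S^+)$ can be replaced by a nearby polygonal path with the same endpoints and with vertices in $M_n(S^+)$. The new path lies in $GL_n(S^+)$ and is continuous in the Fréchet topology. So the inclusion is bijective on path components.

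**The group $K_0$.** Let $e\in M_n(A^+)$ be idempotent, and let $b$ approximate $2e-1$. Then $h=1-b^2\in M_n(S)$ is small. The element $z=b(1-h)^{-1/2}\in M_n(S^+)$ is close to $2e-1$ and satisfies $z^2=1$. So $(1+z)/2$ is an idempotent over $S^+$ that is close to $e$, hence conjugate to $e$.

Next, let $e,e'\in M_n(S^+)$ be idempotents with $e'g=ge$ for some $g\in GL_n(A^+)$. If $b$ approximates $g$, then
$$g'=e'be+(1-e')b(1-e)$$
is close to $g$. Hence $g'\in GL_n(S^+)$, and $e'g'=g'e$. Algebraic equivalence is conjugacy after adding zero blocks, so $S^+$ and $A^+$ have the same semigroup of classes of idempotents.

The inclusion therefore induces $K_*(S^+)\cong K_*(A^+)$. Taking kernels of the maps to $K_*(\mathbb C)$ gives $K_*(S)\cong K_*(A)$. ∎

## 4. Proofs of Theorems A and B

**Proposition 3.** *Let $1\le p<\infty$ and $\max(p,q)\le t\le\infty$. Suppose that there are $C$ and $d$ with*
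$$\big\|w^k|f|\big\|_{F^p}\le C\|f\|_{t,k+d}\qquad(f\in C_c(G),\ k\ge0).\tag{2}$$
*Then $S_t$ is smooth in $F^p$.*

*Proof.* We apply Lemma 2 with $W=w$. Condition (a) follows from (2) with $k=0$. For $0<\varepsilon\le1$, the weight $v=(1+\varepsilon l)^k$ satisfies
$$\varepsilon^kw^k\le v\le1+\varepsilon w^k,\tag{3}$$
where the upper bound comes from the binomial theorem. Since $t\ge p$ and $t\ge q$, Lemma 1 and (2) give
$$\|f_1*\dots*f_m\|_{t,k}\le\varepsilon^{-k}\prod_{j=1}^m\big(\|f_j\|_{F^p}+C\varepsilon\|f_j\|_{t,k+d}\big).$$
After rescaling $\varepsilon$, this is (b). ∎

**Proof of Theorem A.** Let $t=\max(p,q)$. Applying $RD_t$ to $f$ and to $f^*$ gives
$$\max\big(\|f\|_{F^p},\|f\|_{F^q}\big)\le C\|f\|_{t,d}\qquad(f\in C_c(G)).$$
Since $l$ is continuous, we may replace $f$ by $w^k|f|$. Thus (2) holds for both $p$ and $q$, and $S_t$ is smooth in both $F^p$ and $F^q$. Finally, $S_p=S_t$ as Fréchet spaces, because (1) gives
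$$\|f\|_{t,k}\le\|f\|_{p,k}\le\max\big(\|w^kf\|_{F^p},\|w^kf\|_{F^q}\big)\le C\|f\|_{t,k+d}.\tag{4}$$
∎

**Proof of Theorem B.** For large $d$, the sum of $w^{-d}$ over any fibre is at most $C=\sum_{n\ge0}N(n+1)(1+n)^{-d}<\infty$. The Schur test bounds the $\ell^p$ operator norm of a matrix by the supremum of its absolute row and column sums. Hence
$$\big\|w^k|f|\big\|_{F^p}\le\|f\|_{1,k}\le C\|f\|_{\infty,k+d}.$$
Proposition 3 with $t=\infty$ gives $K_*(F^p)\cong K_*(S_\infty)$ for every $p\in[1,\infty)$. ∎

## 5. Proof of Theorem C

### Part 1: one exponent suffices

Assume that $l$ is continuous, that $1<p<\infty$, and that $RD_p$ holds with constants $C,d$. We first show that orbits grow polynomially. The test function is of the kind used by Chen–Wei [7] and Weygandt [17].

Let $x_1,\dots,x_n\in G_u$ have distinct ranges and satisfy $w(x_i)<R$. Choose open bisections $U_i\ni x_i$ with disjoint ranges on which $w<R$. Choose $\phi_i\in C_c(U_i)$ with $0\le\phi_i\le1=\phi_i(x_i)$, and put
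$$h=\sum_{i,j}\phi_i*\phi_j^*.$$
The $(i,j)$ term is supported in the bisection $U_iU_j^{-1}$, whose ranges lie in $r(U_i)$ and whose sources lie in $r(U_j)$. So $0\le h\le1$, each fibre meets the support of $h$ in at most $n$ points, and $w<2R$ on that support.

On the other hand, $h(x_ix_j^{-1})=1$, so $\lambda_u(h)$ contains an $n\times n$ block of ones. Therefore
$$n\le\|h\|_{F^p}\le C(2R)^dn^{1/p},\qquad\text{and so}\qquad n\le C^q(2R)^{dq}.$$

For $u'$ in the orbit of $u$, let $\rho(u,u')$ be the infimum of $w$ on $G^u\cap G_{u'}$. We have shown that at most $C^q(2R)^{dq}$ units $u'$ satisfy $\rho(u,u')<R$. Fix an integer $b>dq/p$. Summing over dyadic ranges of $\rho$ gives
$$B^p:=\sup_u\sum_{u'}\rho(u,u')^{-pb}<\infty .$$
Splitting $G^u$ according to sources, we obtain
$$\sum_{x\in G^u}|f(x)|^p\le\sum_{u'}\rho(u,u')^{-pb}\,\|w^bf\|_{\ell^p(G_{u'})}^p\le B^p\sup_{u'}\|w^bf\|^p_{\ell^p(G_{u'})}.$$
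Since $B\ge1$, it follows that $\|f\|_{p,k}\le B\sup_u\|w^{k+b}f\|_{\ell^p(G_u)}$.

Only source fibres now appear. Lemma 1 with $v=(1+\varepsilon l)^{k+b}$, together with (3) and $RD_p$, yields
$$\|f_1*\dots*f_m\|_{p,k}\le B\varepsilon^{-k-b}\prod_{j=1}^m\big(\|f_j\|_{F^p}+C\varepsilon\|f_j\|_{p,k+b+d}\big).$$
Taking adjoints gives the same inequality with $F^q$ in place of $F^p$, and also gives $\|f\|_{F^q}\le C\|f\|_{p,d}$. By Lemma 2, $S_p$ is smooth in both $F^p$ and $F^q$. ∎

### Part 2: subexponential growth suffices

The function $g(R)=\log\big((1+R)^2N(R+1)\big)$ is nonnegative, nondecreasing and $o(R)$. Hence
$$\psi(R)=\inf_{\eta>0}\Big(\eta R+\sup_{R'\ge0}\big(g(R')-\eta R'\big)\Big)$$
is a finite, concave, nondecreasing majorant of $g$ that is also $o(R)$. Put $\varphi=\psi-\psi(0)$.

A concave nondecreasing function vanishing at $0$ is subadditive, so $W=e^{\varphi(l)}$ is a weight. With $D=e^{\psi(0)}$ we have
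$$DW\ge(1+l)^2N(l+1).$$
Thus $l\le DW$, and the sum of $1/W$ over any fibre is at most $C=D\sum_{n\ge0}(1+n)^{-2}$.

Let $S$ be the completion of $C_c(G)$ in the norms $\|f\|_k=\|W^kf\|_\infty$. The Schur test gives
$$\big\|W^k|f|\big\|_{F^p}\le C\|f\|_{k+1},$$
so (a) of Lemma 2 holds.

For (b), fix $k$ and $\varepsilon>0$, and put
$$v=\exp\min\big(k\varphi(l),\,\varepsilon l\big).$$
This is a weight, because a minimum of concave functions is concave. It equals $W^k$ wherever $l$ is large, so $W^k\le cv$ for some $c=c(k,\varepsilon)$. Moreover,
$$v-1\le v\log v\le\varepsilon lW^k\le\varepsilon DW^{k+1}.$$
Lemma 1 now gives
$$\|f_1*\dots*f_m\|_k\le c\prod_{j=1}^m\big(\|f_j\|_{F^p}+CD\varepsilon\|f_j\|_{k+2}\big).$$
By Lemma 2, $K_*(F^p)\cong K_*(S)$ for every $p\in[1,\infty)$, and $S$ does not depend on $p$. ∎

## Appendix: the definition of $S_p$

The arXiv text of [1] defines the rapidly decreasing functions as
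$$\widehat S_p=\{f\in C_0(G):\|f\|_{p,k}<\infty\text{ for all }k\}.$$
Its proof then uses that $C_c(G)$ is dense in this space, that is, $\widehat S_p=S_p$. We have built density into the definition, as in [6]. Under the hypotheses of Theorem A, the two spaces agree whenever $\widehat S_p$ is contained in $F^p$ at all, as we now check.

**If $p\ne2$, then $\widehat S_p=S_p$.** Let $t'<t$ be the exponents $p,q$ in increasing order. By (4), applied to both exponents, their families of norms are equivalent on $C_c(G)$. Given $f\in\widehat S_p$, choose $f_n\in C_c(G)$ with $|f_n|\le|f|$ and $f_n\to f$ uniformly. This sequence is bounded in both families. For $j\ge kt/t'$ we have
$$\|g\|_{t,k}^t\le\|g\|_\infty^{t-t'}\,\|g\|_{t',j}^{t'}.$$
Taking $g=f_n-f_m$ shows that the sequence is Cauchy in $S_t=S_p$.

**If $\widehat S_2\subset F^2$ as spaces of functions, then $\widehat S_2=S_2$.** Let $f\in\widehat S_2$. The bound $|w^kf|^2\le\|f\|_{2,2k}\,|f|$ shows that $w^kf$ vanishes at infinity, so $w^kf\in\widehat S_2\subset F^2$. Choose $g_n\in C_c(G)$ converging to $w^kf$ in $F^2$. By (1), $w^{-k}g_n\to f$ in $\|\cdot\|_{2,k}$. Since $k$ is arbitrary and the norms increase with $k$, we get $f\in S_2$.

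**The inclusion $\widehat S_2\subset F^2$ can fail.** Let $G$ be the disjoint union of copies, indexed by $n\ge1$, of the free group on generators $g_1,g_2,\dots$, with word length. Haagerup's inequality $\|f\|_{F^2}\le2\|f\|_{2,2}$ for free groups [11] gives $RD_2$. Put $f(n,g_i)=n^{-1/2}$ for $i\le n$, and $f=0$ elsewhere. Then $f\in\widehat S_2$, but its $I^2$-distance from $C_c(G)$ is $1$, so $f\notin F^2$. In this situation Theorem A has to be read with $S_2$, as we have stated it.
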